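# Beyond 1 − 1/e for Combinatorial Selection with Costly Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** In combinatorial selection with costly information, the value of each element is learned through a costly Markov decision process (MDP). The goal is to maximize the value of a feasible selection minus the costs paid. Under a matroid constraint, committing policies are known to achieve a 1 − 1/e ≈ 0.632 fraction of the optimum. We improve this to 0.69 for all matroids and all acyclic MDPs, and achieve 0.69 − ε in polynomial time. The main step is a 0.69 free-order prophet inequality for matroids that uses fixed thresholds. For Pandora's box with optional inspection, we show that the worst-case commitment gap over all matroids is exactly 4/5, and we attain it in polynomial time.

## 1. Introduction

### The model

We study the maximization problem of Chawla, Christou, Harlev and Scully [1]. We are given a matroid on $[n]$. Loops can never be selected, so we delete them.

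Each element has a finite acyclic MDP with a start state. Each action has a nonnegative cost and a transition distribution. Each terminal state $s$ has a value $v(s)\ge0$. The processes evolve independently.

A policy repeatedly and adaptively chooses a process and an action in it. Eventually it stops and selects an independent set of elements whose processes are in terminal states. Its *utility* is the expected selected value minus the expected total cost. Let $\mathrm{OPT}$ be the largest possible utility.

A policy is *committing* if it fixes in advance one action for every non-terminal state. It may still decide adaptively which process to advance and when to stop. The *commitment gap* is the best utility of a committing policy divided by $\mathrm{OPT}$.

The most studied special case is *Pandora's box with optional inspection*. Box $i$ can be *opened* at cost $c_i$, which reveals its value $X_i\ge 0$. It can instead be *grabbed* unopened, for value $\mathbb E X_i$.

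### Previous results

**Arbitrary MDPs.** The composition theorem of [1], which extends [2], bounds the commitment gap by the "local approximation" factor of the individual MDPs. Already for optional inspection, this cannot guarantee more than 1/2. Bowers, Lindgren and Waggoner [3] gave a 1/2-approximation for all acyclic MDPs.

The best bound we know of is $1-1/e$, due to Chawla, Christou and Dang [4]. They compare with the ex ante relaxation, against which $1-1/e$ is optimal even in rank one.

**Optional inspection.** For general matroids, [1] gives an efficient 0.582-approximation, and the best known bound is again $1-1/e$ [4, 5]. In rank one the worst-case gap is 4/5 [5, 6, 7]. Approximation schemes using non-committing policies are known in rank one [7, 8] and for uniform matroids [9].

**Prophet inequalities.** Yan [10] obtained $1-1/e$ for matroids, using fixed thresholds and an order chosen by the algorithm. Better free-order ratios are known in rank one [11, 12, 13]. For matroids under random arrival order, the recent paper [14] studies the $1-1/e$ barrier and obtains 0.6767 for i.i.d. weights.

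### New results

**Theorem 1.** For every matroid and all finite acyclic MDPs, some committing policy has utility at least $0.69\cdot\mathrm{OPT}$. Given explicit rational MDPs and an independence oracle, a randomized algorithm outputs a committing policy of expected utility at least $(0.69-\varepsilon)\,\mathrm{OPT}$. Its running time is polynomial in the input size and $1/\varepsilon$.

For $w\in\mathbb R_{\ge0}^n$, let $\operatorname{opt}(w)$ be the maximum weight of an independent set. Theorem 1 rests on the following prophet inequality.

**Theorem 2.** Let $W_1,\dots,W_n$ be independent, nonnegative and finitely supported. For every matroid there are thresholds $t_i\in(0,\infty]$ such that the variables
$$Z_i=\mathbb E[W_i\mid W_i\ge t_i]\cdot\mathbf 1[W_i\ge t_i]\qquad(Z_i=0\text{ if }t_i=\infty)$$
satisfy $\mathbb E\operatorname{opt}(Z)\ge0.69\cdot\mathbb E\operatorname{opt}(W)$.

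An online algorithm earns $\mathbb E\operatorname{opt}(Z)$ as follows. It inspects the elements in decreasing order of $\mathbb E[W_i\mid W_i\ge t_i]$ and accepts each feasible element that meets its threshold.

**Theorem 3.** For Pandora's box with optional inspection under any matroid, a polynomial-time randomized committing policy has utility at least $\frac45\mathrm{OPT}$. The constant 4/5 is best possible for committing policies.

| Commitment gap, all matroids | Efficient bound in [1] | Best previous | This paper |
|---|---|---|---|
| Arbitrary MDPs | instance-dependent | 0.632 | **0.69** |
| Optional inspection | 0.582 | 0.632 | **0.8 (tight)** |

### Approach

We compare with the Whittle bound, which is never larger than the ex ante relaxation. This reduces Theorem 1 to Theorem 2.

To prove Theorem 2, we combine two lower bounds on the expected rank of a random set. One uses only the prophet's selection probabilities, as in the correlation gap. The other uses how those probabilities depend on an element's own value. Concavity of the Poisson extension of the rank function [15] lets us average the two bounds.

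We then prescribe hazard rates for the elements and check that random thresholds can realize them. This step follows the spirit of Peng and Tang's rank-one construction [11].

Theorem 3 comes from a new composition theorem: ordinary one-element approximations compose without loss when the elements involved form an independent set.

## 2. Reduction to a prophet inequality

Write $\operatorname{rk}$ and $\operatorname{cl}$ for rank and closure. The greedy algorithm gives
$$\operatorname{opt}(w)=\int_0^\infty \operatorname{rk}\{j:w_j>t\}\,dt. \tag{1}$$
Define
$$\tau_i(w)=\inf\big\{t\ge0: i\notin\operatorname{cl}\{j\ne i:w_j>t\}\big\}.$$
This does not depend on $w_i$. By (1),
$$\operatorname{opt}(w)=\operatorname{opt}(0,w_{-i})+(w_i-\tau_i(w))^+. \tag{2}$$

A *local rule* runs a single MDP. As a function of the current state, it takes an action, accepts (at a terminal state), or gives up. Let $p$ be its acceptance probability, and let $r$ be its expected accepted value minus its expected cost.

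For $y\ge0$, let $u_s(y)$ be the maximum of $r-py$ over local rules started at state $s$. By backward induction, $u_s(y)=(v(s)-y)^+$ at terminal states. At other states,
$$u_s(y)=\max\Big\{0,\ \max_a\big(-\mathrm{cost}(a)+\mathbb E[u_{s'}(y)\mid s,a]\big)\Big\}. \tag{3}$$

The function $u_s$ is convex and piecewise linear, has slopes in $[-1,0]$, and vanishes for large $y$. Hence
$$u_s(y)=\mathbb E(W_s-y)^+$$
for a nonnegative, finitely supported random variable $W_s$. Write $u_i$ and $W_i$ for these objects at the start state of MDP $i$, and take the $W_i$ independent. They are the positive parts of the surrogate values of [1].

The next lemma is the Whittle bound [16, 17, 1]. We include its short proof.

**Lemma 4.** $\mathrm{OPT}\le\mathbb E\operatorname{opt}(W)$.

*Proof.* For a joint state $(s_1,\dots,s_n)$, let $\Phi=\mathbb E\operatorname{opt}(W_{s_1},\dots,W_{s_n})$, with independent coordinates. By (2), $\Phi$ equals $\mathbb E\,u_{s_i}(\tau_i)$ plus a term that does not depend on $s_i$. The law of $\tau_i$ does not depend on $s_i$ either.

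By (3), $\Phi$ minus the costs paid so far is therefore a supermartingale under every policy. The horizon is bounded. When the policy stops, $\Phi$ is at least the selected value, because $W_s=v(s)$ at terminal states. ∎

Fix an element and suppress its index. Let $w_1>\dots>w_m$ be the positive values of $W$, and put $w_{m+1}=0$. Define
$$Q_k=\Pr[W\ge w_k],\qquad R_k=\mathbb E\big[W\,\mathbf 1[W\ge w_k]\big],\qquad Q_0=R_0=0 .$$

**Lemma 5.** For any thresholds, with $Z$ as in Theorem 2, some committing policy has utility $\mathbb E\operatorname{opt}(Z)$.

*Proof.* On $(w_{k+1},w_k)$ we have $u(y)=R_k-Q_ky$. Take a local rule that is optimal at a point of this open interval. Its line $r-py$ supports $u$ there, so $(r,p)=(R_k,Q_k)$.

Discard the elements with $Z_i\equiv0$. Give every other element the rule that corresponds to its threshold, with parameters $(r_i,p_i)$. Then $Z_i$ equals $r_i/p_i$ with probability $p_i$, and is zero otherwise.

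Consider the elements in decreasing order of $r_i/p_i$. If $i$ can be added to the selected set, run its rule and select $i$ if the rule accepts. This policy is committing.

The event $E_i$ that rule $i$ is run depends only on earlier elements, so the utility is $\sum_i r_i\Pr[E_i]$. The selected set has the same law as the greedy optimum for $Z$. The expected weight of that optimum is $\sum_i (r_i/p_i)\,p_i\Pr[E_i]$, which is the same quantity. ∎

Lemmas 4 and 5 and Theorem 2 give the first assertion of Theorem 1.

## 3. Proof of Theorem 2

Set
$$\gamma=0.69,\qquad\alpha=0.84,\qquad\beta=0.16,\qquad d(g)=1-g+g\ln g\ \ge 0.$$
We use the following scalar lemma, which is proved in Section 4.

**Lemma 6.** There is an increasing, concave, piecewise linear $P:[0,1]\to[0,1]$ with $P(0)=0$ and $P(1)=1$ that has these two properties.

**(A)** $sP'(s)\ge P(s)(1-P(s))$ wherever $P$ is differentiable.

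**(B)** For all $0\le a\le y\le1$ and $0<g\le1$,
$$\gamma(y-a)\le g\,\big(P(y)-P(a)\big)+\alpha\,y\,d(g)+\beta\,(y-g)^+ .$$

### 3.1 The prophet's selection probabilities

Let $B^*$ be the greedy optimum for $W$, using only positive weights and breaking ties by index. Put
$$Y^*_{ik}=\Pr[i\in B^*\mid W_i=w_{ik}].$$
These numbers are nonincreasing in $k$, and
$$\mathbb E\operatorname{opt}(W)=\sum_{i,k}(R_{ik}-R_{i,k-1})\,Y^*_{ik}. \tag{4}$$

The algorithm in Section 5 will only have underestimates of these probabilities. So fix any numbers $0\le Y_{ik}\le Y^*_{ik}$ that are nonincreasing in $k$, and put $Y_{i,m_i+1}=0$. We will construct independent random thresholds such that
$$\mathbb E\operatorname{opt}(Z)\ \ge\ \gamma\sum_{i,k}(R_{ik}-R_{i,k-1})\,Y_{ik}. \tag{5}$$
Taking $Y=Y^*$ and fixing the best outcome of the thresholds then proves Theorem 2.

Define a nonincreasing function $y_i$ on $(0,1]$. Set $y_i(v)=Y_{ik}$ for $v\in(Q_{i,k-1},Q_{ik}]$, and $y_i(v)=0$ for $v>Q_{im_i}$.

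Generate $W_i$ from a uniform variable $\xi_i\in(0,1]$ using the same intervals. Then
$$\Pr[i\in B^*,\ \xi_i\le v]\ \ge\ \int_0^v y_i(v')\,dv' . \tag{6}$$

### 3.2 Two rank inequalities

For $z\in\mathbb R^n_{\ge0}$, let the random set $S_z$ contain each $i$ independently with probability $1-e^{-z_i}$. Let $G(z)=\mathbb E\operatorname{rk}(S_z)$.

Dughmi, Roughgarden and Yan [15] proved that $G$ is concave; this fact is also used in [14]. We recall the argument. For any set function $h$,
$$\partial_j\,\mathbb E\,h(S_z)=\mathbb E\,[h(S_z\cup\{j\})-h(S_z)].$$
Hence $\partial_iG=\Pr[i\notin\operatorname{cl}S_z]\in(0,1]$, and
$$-\partial_i\partial_jG=\Pr\big[i\in\operatorname{cl}(S_z\cup\{j\})\setminus\operatorname{cl}S_z\big].$$
For fixed $S_z$, the event on the right defines an equivalence relation on the elements outside $\operatorname{cl}S_z$. Its indicator matrix consists of all-ones diagonal blocks and zeros, so it is positive semidefinite.

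**Lemma 7.** Let $z\ge0$, $g_i=\partial_iG(z)$ and $D=G(z)-\sum_i g_iz_i$. Then
$$D\ge\sum_i d(g_i)\int_0^1y_i(v)\,dv
\qquad\text{and}\qquad
D\ge\sum_i\int_0^1\Big(y_i(v)-\frac{g_i}{1-v}\Big)^+dv .$$

*Proof.* By concavity, $D\ge G(x)-\sum_ig_ix_i$ for every $x\ge0$.

For the first bound, let $J$ be an independent set. Take $x_i=\ln(1/g_i)$ on $J$ and $x_i=0$ elsewhere. Then $G(x)=\sum_{i\in J}(1-g_i)$, so $D\ge\sum_{i\in J}d(g_i)$. Average over $J=B^*$ and use (6).

For the second bound, note that $y_i(v)-g_i/(1-v)$ is decreasing and tends to $-\infty$ as $v\to1$. Let $v_i<1$ be the point where it changes sign, with $v_i=0$ if it is never positive. Take
$$x_i=-\ln(1-v_i)=\int_0^{v_i}\frac{dv}{1-v}.$$
The set $\{i:\xi_i\le v_i\}$ has the law of $S_x$, and its intersection with $B^*$ is independent. So (6) gives $G(x)\ge\sum_i\int_0^{v_i}y_i(v)\,dv$. Subtracting $\sum_ig_ix_i$ gives the claim. ∎

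### 3.3 The random thresholds

Fix an element and suppress its index. For $Y,Q\in[0,1]$, put
$$I(Y,Q)=\int_0^Q\frac{P((1-v)Y)}{1-v}\,dv .$$
The integrand is bounded, because $P$ is Lipschitz and $P(0)=0$. For $0\le k\le m$, define
$$\Lambda_k=\sum_{j=1}^k\big(I(Y_j,Q_j)-I(Y_{j+1},Q_j)\big),\qquad
M_k=\sum_{j=1}^k(Y_j-Y_{j+1})\,Q_j .$$
Choose the threshold $w_k$ with probability
$$\nu_k=\frac{e^{-\Lambda_{k-1}}-e^{-\Lambda_k}}{Q_k}\ \ge0\qquad(1\le k\le m),$$
and choose the threshold $\infty$ otherwise. The next lemma shows that this is a probability distribution.

**Lemma 8.** $\sum_k\nu_k\le1$.

*Proof.* Let $N(Y,Q)=1-e^{-I(Y,Q)}$. We first show that $N$ is concave in $Q$. This is clear for $Y=0$. For $Y>0$ and $Q<1$, put $s=(1-Q)Y$. The derivative
$$\partial_QN=e^{-I(Y,Q)}\,\frac{P(s)}{1-Q}$$
is positive and continuous. By (A), at all but finitely many points,
$$\partial_Q\ln(\partial_QN)=\frac{1-P(s)-sP'(s)/P(s)}{1-Q}\le0 .$$
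This proves concavity.

We have $N(Y,0)=0$ and $\partial_QN(Y,0)=P(Y)$. Therefore $V(Y,Q)=N(Y,Q)/Q$ is nonincreasing in $Q$ and is at most $P(Y)\le 1$.

We claim that
$$\sum_{j\ge k}\nu_j\le e^{-\Lambda_{k-1}}V(Y_k,Q_k),$$
and prove this by downward induction on $k$. First, $\sum_{j>k}\nu_j\le e^{-\Lambda_k}V(Y_{k+1},Q_k)$. For $k=m$ both sides are zero. For $k<m$ this follows from the induction hypothesis and $Q_{k+1}\ge Q_k$. Adding $\nu_k$ gives
$$\sum_{j\ge k}\nu_j\le\frac{e^{-\Lambda_{k-1}}-e^{-\Lambda_k-I(Y_{k+1},Q_k)}}{Q_k}
=e^{-\Lambda_{k-1}}V(Y_k,Q_k),$$
because $\Lambda_k+I(Y_{k+1},Q_k)=\Lambda_{k-1}+I(Y_k,Q_k)$. The case $k=1$ proves the lemma. ∎

**Lemma 9.** For any indices $k_i\in\{0,\dots,m_i\}$,
$$G(\Lambda_{1k_1},\dots,\Lambda_{nk_n})\ge\gamma\sum_iM_{ik_i}.$$

*Proof.* Let $z_i=\Lambda_{ik_i}$, and let $g_i$ and $D$ be as in Lemma 7. Fix an element and suppress its index. For each $v$, the sums defining $M_k$ and $\Lambda_k$ telescope, which gives
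$$M_k=\int_0^{Q_k}\big(y(v)-Y_{k+1}\big)\,dv,\qquad
\Lambda_k=\int_0^{Q_k}\frac{P((1-v)y(v))-P((1-v)Y_{k+1})}{1-v}\,dv .$$

For $0<v<Q_k$, apply (B) to the two points $(1-v)Y_{k+1}\le(1-v)y(v)$. Divide by $1-v$ and integrate over $v$. The last two integrands are nonnegative, so their range can be extended to $(0,1)$. We obtain
$$\gamma M_k\le g\Lambda_k+\alpha\,d(g)\int_0^1y(v)\,dv+\beta\int_0^1\Big(y(v)-\frac g{1-v}\Big)^+dv .$$
Now sum over the elements and apply Lemma 7. Since $\alpha+\beta=1$,
$$\gamma\sum_iM_{ik_i}\le\sum_ig_iz_i+\alpha D+\beta D=G(z).\qquad∎$$

### 3.4 Proof of (5)

Under the random thresholds, the $Z_i$ are independent. The variable $Z_i$ equals $\mu_{ik}=R_{ik}/Q_{ik}$ with probability
$$\nu_{ik}Q_{ik}=e^{-\Lambda_{i,k-1}}-e^{-\Lambda_{ik}},$$
and $\mu_{ik}$ is decreasing in $k$.

For $t\ge0$, let $k_i(t)$ be the number of indices $k$ with $\mu_{ik}>t$. Then $\Pr[Z_i>t]=1-e^{-\Lambda_{i,k_i(t)}}$. By (1) and Lemma 9,
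$$\mathbb E\operatorname{opt}(Z)=\int_0^\infty G\big((\Lambda_{i,k_i(t)})_i\big)\,dt
\ \ge\ \gamma\sum_i\int_0^\infty M_{i,k_i(t)}\,dt
=\gamma\sum_{i,k}(Y_{ik}-Y_{i,k+1})\,Q_{ik}\,\mu_{ik}.$$
Since $Q_{ik}\mu_{ik}=R_{ik}$, summation by parts gives (5). This proves Theorem 2, given Lemma 6. ∎

## 4. Proof of Lemma 6

On the interval $[\frac{j-1}5,\frac j5]$, let $P(s)=b_j+\rho_js$ with the following coefficients.

| $j$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $\rho_j$ | 1.52 | 1.06 | 0.88 | 0.80 | 0.74 |
| $b_j$ | 0 | 0.092 | 0.164 | 0.212 | 0.260 |
| $P(j/5)$ | 0.304 | 0.516 | 0.692 | 0.852 | 1 |

This function is continuous, increasing and concave.

**Property (A).** On piece $j$, the property says $P(s)^2\ge b_j$. It suffices to check the left endpoints. Piece 1 is trivial. For piece 2 we have $0.304^2=0.092416\ge0.092$. For the other pieces, $0.516^2>0.26\ge b_j$.

**Property (B).** Fix $g$ and let
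$$K(y)=\int_0^y\big(\gamma-gP'(s)\big)^+ds .$$
We have $\gamma(y-a)-g(P(y)-P(a))\le K(y)$. So it suffices to show
$$K(y)\le\alpha\,y\,d(g)+\beta(y-g)^+. \tag{7}$$
The function $K$ is convex and $K(0)=0$. The right side is linear on $[0,g]$ and on $[g,1]$. Hence we need only check $y=g$ and $y=1$.

If $K(y)=0$, there is nothing to prove. Otherwise
$$K(y)=\gamma(y-a)-g\,(P(y)-P(a)),$$
where $a\in\{0,0.2,0.4,0.6,0.8\}$ is the point at which the integrand becomes positive, and $a<y$.

In both cases we use the inequality
$$d(g)+tg\ge1-e^{-t}\qquad(t\in\mathbb R). \tag{8}$$
It holds because the left side is minimized over $g>0$ at $g=e^{-t}$.

*Case $y=1$.* Put $t=1-P(a)/\alpha$. By (8),
$$g(1-P(a))+\alpha d(g)+\beta(1-g)=\beta+\alpha\,(d(g)+tg)\ge1-\alpha e^{-t}.$$
So it suffices that $\alpha e^{P(a)/\alpha-1}\le1-\gamma(1-a)$. This holds at all five points:

| $a$ | 0 | 0.2 | 0.4 | 0.6 | 0.8 |
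|---|---|---|---|---|---|
| $\alpha e^{P(a)/\alpha-1}$, rounded up | 0.3091 | 0.444 | 0.572 | 0.705 | 0.853 |
| $1-\gamma(1-a)$ | 0.31 | 0.448 | 0.586 | 0.724 | 0.862 |

*Case $y=g$.* Let $g$ lie in piece $j$, so that $a<j/5$. After division by $g$, inequality (7) becomes
$$b_j+\rho_jg+\alpha d(g)+\frac{\gamma a}g-P(a)\ge\gamma .$$
Take any $t\le\rho_j/\alpha$. By (8) and the AM–GM inequality, the left side is at least
$$C(a,j,t)=b_j+\alpha(1-e^{-t})+2\sqrt{\gamma a(\rho_j-\alpha t)}-P(a).$$
For each pair $(a,j)$, the next table gives $C(a,j,t)$ rounded down, with the chosen $t$ in parentheses.

| | $j=1$ | $j=2$ | $j=3$ | $j=4$ | $j=5$ |
|---|---|---|---|---|---|
| $a=0$ | 0.701 (1.8) | 0.691 (1.25) | 0.694 (1) | 0.710 (0.9) | 0.722 (0.8) |
| $a=0.2$ | | 0.722 (0.65) | 0.695 (0.55) | 0.696 (0.5) | 0.706 (0.5) |
| $a=0.4$ | | | 0.700 (0.35) | 0.691 (0.3) | 0.695 (0.3) |
| $a=0.6$ | | | | 0.695 (0.2) | 0.693 (0.2) |
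| $a=0.8$ | | | | | 0.691 (0.1) |

Every entry exceeds $\gamma=0.69$. ∎

## 5. The polynomial-time algorithm

We now prove the second assertion of Theorem 1. Let $\Omega=\mathbb E\operatorname{opt}(W)$ and $\eta=\varepsilon/(6n)$. There are no loops, so $u_i(0)=\mathbb EW_i\le\Omega$. Discard the elements with $u_i(0)=0$.

**Step 1: reduce the supports.** For element $i$, form the grid consisting of $0$ and the points $\eta\,u_i(0)(1+\eta)^j$ for $j\ge0$. Stop at the first point above all terminal values. The grid has polynomial size, because $u_i(0)$ is a positive rational of polynomial bit length.

Use (3) to compute an optimal local rule at each grid point. Let $\tilde u_i\le u_i$ be the maximum of zero and the lines $r-py$ of these rules.

If $u_i(y)>0$, the next grid point $y'\ge y$ satisfies $y'-y\le\eta y+\eta u_i(0)$. By Markov's inequality,
$$\tilde u_i(y)\ge u_i(y')\ge u_i(y)-(y'-y)\Pr[W_i>y]\ge u_i(y)-2\eta\,u_i(0).$$
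Write $\tilde u_i(y)=\mathbb E(\tilde W_i-y)^+$. Replacing one coordinate at a time and using (2) gives
$$\mathbb E\operatorname{opt}(\tilde W)\ge(1-2n\eta)\,\Omega.$$
Each $\tilde W_i$ has polynomial support. Each nonzero linear piece of $\tilde u_i$ comes from a computed rule, so Lemma 5 applies to $\tilde W$.

**Step 2: estimate the selection probabilities.** Estimate the numbers $Y^*_{ik}$ for $\tilde W$ by sampling. Use the same samples for all $k$, so that the estimates are monotone. Subtract $\eta$ and truncate at zero to obtain $Y_{ik}$.

By Hoeffding's inequality, polynomially many samples ensure that, with probability at least $1-\eta$,
$$Y^*_{ik}-2\eta\le Y_{ik}\le Y^*_{ik}\qquad\text{for all }i,k.$$
On this event, (4) and (5) give utility at least $\gamma(1-4n\eta)\,\Omega$. Off this event, the utility is still nonnegative.

**Step 3: sample the thresholds.** The probabilities $\nu_{ik}$ are explicit elementary expressions. Sample each threshold to within total variation distance $\eta$, and output the policy of Lemma 5. By (2), the sampling error costs at most $\eta\,u_i(0)$ for element $i$.

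The total loss is at most $6n\eta\,\Omega=\varepsilon\Omega$. Together with Lemma 4, this completes the proof of Theorem 1. ∎

## 6. Optional inspection: the tight bound 4/5

### 6.1 A composition theorem

The composition theorem of [1] needs the condition $\mathbb E\max(U',y)\ge\mathbb E\max(\theta U,y)$. On an independent set of elements, a weaker condition suffices.

**Theorem 10.** Let $B$ be an independent set and let $0<\theta\le1$. Let $U$ and $U'$ be nonnegative integrable random vectors, each with independent coordinates. Suppose that $U_i'$ and $U_i$ have the same law for $i\notin B$, and that
$$\mathbb E\max(U'_i,y)\ge\theta\,\mathbb E\max(U_i,y)\qquad\text{for all }i\in B,\ y\ge0.$$
Then $\mathbb E\operatorname{opt}(U')\ge\theta\,\mathbb E\operatorname{opt}(U)$.

*Proof.* For any $w\ge0$ and $s\ge 0$, we have $\max(w_i,\tau_i(w))>s$ exactly when $i\in\operatorname{cl}\{j:w_j>s\}$. This closure contains at most $\operatorname{rk}\{j:w_j>s\}$ elements of $B$. Integrating over $s$ gives
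$$\sum_{i\in B}\max(w_i,\tau_i(w))\le\operatorname{opt}(w). \tag{9}$$

Take $U$ and $U'$ independent. For $t\in[0,1]$, form $U^t$ from $U$ by replacing each coordinate $i\in B$ with $U'_i$, independently with probability $t$. Put
$$H(t)=\mathbb E\operatorname{opt}(U^t),\qquad m_i=\mathbb E\max(U_i,\tau_i(U^t)),\qquad m'_i=\mathbb E\max(U'_i,\tau_i(U^t)).$$
The variable $\tau_i(U^t)$ is independent of $U_i$ and $U_i'$, so $m'_i\ge\theta m_i$.

The expectation $H$ is multilinear in the replacement probabilities. So (2) gives
$$H'(t)=\sum_{i\in B}(m'_i-m_i).$$
Taking expectations in (9) gives
$$H(t)\ge\sum_{i\in B}\big((1-t)m_i+tm'_i\big).$$
Combining the two,
$$\big(1-(1-\theta)t\big)H'(t)+(1-\theta)H(t)\ \ge\ \sum_{i\in B}(m'_i-\theta m_i)\ \ge\ 0 .$$
Thus $H(t)/(1-(1-\theta)t)$ is nondecreasing, and $H(1)\ge\theta H(0)$. ∎

### 6.2 Only one basis of boxes needs the grab option

Fix a box with value $X$, cost $c$ and mean $\mu$. Let $W^o$ be its surrogate value when grabbing is forbidden. Thus, for $y\ge0$,
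$$\mathbb E(W^o-y)^+=\big(\mathbb E(X-y)^+-c\big)^+.$$
Put $f_o(y)=\mathbb E\max(W^o,y)$. By (3), the surrogate value $W$ of the unrestricted box satisfies
$$f(y):=\mathbb E\max(W,y)=\max(f_o(y),\mu).$$
The function $f_o$ is continuous and nondecreasing, and $f_o(0)\le\mu\le f_o(\mu)$. Choose $h\in[0,\mu]$ with $f_o(h)=\mu$. Then $f(y)=f_o(\max(y,h))$. So, as in [1, 2], we may take $W=\max(W^o,h)$.

**Lemma 11.** Let $B$ be a maximum-weight basis for the weights $h_i$. Put $U_i=W_i$ for $i\in B$ and $U_i=W^o_i$ for $i\notin B$. Then $\operatorname{opt}(U)=\operatorname{opt}(W)$ for every realization.

*Proof.* For each $t\ge0$, the set $\{i\in B:h_i>t\}$ spans $\{i:h_i>t\}$. Hence $\{i:U_i>t\}$ and $\{i:W_i>t\}$ have the same closure. Now apply (1). ∎

The next lemma is essentially the calculation behind the rank-one bound [5, 6].

**Lemma 12.** For each box there is an explicit $p\in[0,1]$ such that, for all $y\ge0$,
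$$(1-p)f_o(y)+p\max(\mu,y)\ge\tfrac45f(y).$$

*Proof.* The case $\mu=0$ is trivial, so scale to $\mu=1$. Let $\delta=\mathbb E(W^o-1)^+$. Take $p=\frac{4-5\delta}{5-5\delta}$ if $\delta<\frac45$, and $p=0$ otherwise.

If $y\le h$, then $f(y)=1$ and $f_o(y)\ge\delta$. The left side is at least $(1-p)\delta+p\ge\frac45$.

If $y\ge h$, then $f(y)=f_o(y)\le(1+\delta)\max(1,y)$. The left side is therefore at least
$$\Big(1-\frac{p\delta}{1+\delta}\Big)f(y).$$
It remains to check that $\frac{p\delta}{1+\delta}\le\frac15$. For $p>0$ this reads $(4-5\delta)\delta\le1-\delta^2$, which is $(1-2\delta)^2\ge0$. ∎

### 6.3 Proof of Theorem 3

The policy is as follows.

1. Compute a maximum-weight basis $B$ for the weights $h_i$.
2. Independently for each $i\in B$, commit to grabbing box $i$ with the probability $p_i$ of Lemma 12. Commit to opening all other boxes.
3. Run the greedy index policy on the resulting instance.

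A box committed to grabbing acts as a free box of deterministic value $\mu_i$. So Step 3 faces an ordinary Pandora instance under a matroid constraint. On such an instance, the greedy index policy runs in polynomial time, and its utility is the expected value of $\operatorname{opt}$ at the surrogate values (Singla [18]; see also [1, Appendix A]).

The utility of our policy is therefore $\mathbb E\operatorname{opt}(U')$, where $U'_i=\mu_i$ if box $i$ is committed to grabbing and $U'_i=W^o_i$ otherwise. Lemma 12 verifies the hypothesis of Theorem 10 with $\theta=\frac45$. Using Lemmas 11 and 4,
$$\mathbb E\operatorname{opt}(U')\ge\tfrac45\,\mathbb E\operatorname{opt}(U)=\tfrac45\,\mathbb E\operatorname{opt}(W)\ge\tfrac45\,\mathrm{OPT}.$$

Tightness is due to Beyhaghi and Kleinberg [5]. For completeness, here is a rank-one example with a parameter $L\ge2$. Box 1 costs $1/2$ and contains $L$ with probability $1/L$, and 0 otherwise. Box 2 is free and contains 0 or 1 with equal probability.

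An adaptive policy opens box 2. It grabs box 1 after seeing 0, and opens box 1 after seeing 1. Its utility is $\frac54-\frac1{2L}$.

Committing to grab box 1 yields at most 1. Committing to open it yields at most $\frac12\cdot\frac12+\frac12\cdot\frac32=1$. Letting $L\to\infty$ shows that 4/5 cannot be improved. ∎

## 7. Consequences and limits

**Single selection.** In rank one, the best stopping rule for a fixed order uses fixed thresholds, and its value is at most $\mathbb E\max_i Z_i$. So Lemmas 4 and 5 turn every order-selection prophet inequality into a bound on the commitment gap for arbitrary MDPs. The ratio 0.7258 of Bubna and Chiplunkar [12] gives a gap of at least 0.7258. Later improvements such as [13] transfer in the same way.

**Posted prices.** Consider bidders with independent, finitely supported values $V_i$ under a matroid constraint. Put $u_i(y)=\max_p\,(p-y)\Pr[V_i\ge p]$. Then $W_i$ is distributed as the positive part of the ironed virtual value, and the optimal revenue is $\mathbb E\operatorname{opt}(W)$ [19, 20]. Each nonzero linear piece of $u_i$ corresponds to a price. By Theorem 2, fixed prices offered in a fixed order earn at least 0.69 of the optimal revenue. This improves the ratio $1-1/e$ of [10] for general matroids.

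**What remains open.** For arbitrary MDPs and matroids, the worst-case commitment gap lies in $[0.69,\,0.8]$. We do not determine it, and we do not claim that 0.69 is optimal in Theorem 2. The i.i.d. examples of Hill and Kertz [21, 22] show that the constant in Theorem 2 cannot exceed 0.746. Our results concern maximization only.

## References

1. S. Chawla, D. Christou, A. Harlev, Z. Scully. Combinatorial selection with costly information. arXiv:2412.03860.
2. Z. Scully, L. Doval. Local hedging approximately solves Pandora's box problems with nonobligatory inspection. arXiv:2410.19011.
3. R. Bowers, E. Lindgren, B. Waggoner. Prophet inequalities for bandits, cabinets, and DAGs. 2025.
4. S. Chawla, D. Christou, T. Dang. Commitment gap via correlation gap. arXiv:2508.20246.
5. H. Beyhaghi, R. Kleinberg. Pandora's problem with nonobligatory inspection. EC 2019.
6. S. Guha, K. Munagala, S. Sarkar. Information acquisition and exploitation in multichannel wireless networks. 2008.
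7. H. Beyhaghi, L. Cai. Pandora's problem with nonobligatory inspection: optimal structure and a PTAS. STOC 2023.
8. H. Fu, J. Li, D. Liu. Pandora box problem with nonobligatory inspection: hardness and approximation scheme. STOC 2023.
9. Multi-selection Pandora's problem with nonobligatory inspection: a PTAS and a structural separation. arXiv:2612.07825.
10. Q. Yan. Mechanism design via correlation gap. SODA 2011.
11. B. Peng, Z. G. Tang. Order selection prophet inequality: from threshold optimization to arrival time design. FOCS 2022.
12. A. Bubna, A. Chiplunkar. Prophet inequality: order selection beats random order. EC 2023.
13. Order-selection prophet inequality (almost) goes I.I.D. arXiv:2610.34892.
14. Prophet secretary for matroids and XOS valuations: a separation at 1−1/e and a 0.6767 guarantee for I.I.D. weights. arXiv:2611.06891.
15. S. Dughmi, T. Roughgarden, Q. Yan. From convex optimization to randomized mechanisms: toward optimal combinatorial auctions. STOC 2011.
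16. P. Whittle. Multi-armed bandits and the Gittins index. J. Royal Statistical Society B, 1980.
17. D. Brown, J. Smith. Optimal sequential exploration: bandits, clairvoyants, and wildcats. Operations Research, 2013.
18. S. Singla. The price of information in combinatorial optimization. SODA 2018.
19. R. Myerson. Optimal auction design. Mathematics of Operations Research, 1981.
20. E. Elkind. Designing and learning optimal finite support auctions. SODA 2007.
21. T. Hill, R. Kertz. Comparisons of stop rule and supremum expectations of i.i.d. random variables. Annals of Probability, 1982.
22. R. Kertz. Stop rule and supremum expectations of i.i.d. random variables: a complete comparison by conjugate duality. J. Multivariate Analysis, 1986.
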